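\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\sfrak}{\mathfrak{s}}
\newcommand{\Ehat}{\widehat{E}}
\newcommand{\spinc}{spin$^c$}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\im}{im}

\title[The families Bauer-Furuta connected sum formula]{A Finite Rank Proof of the Connected Sum Formula for the Families Bauer-Furuta Invariant}
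\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tomlin's formula for the families Bauer-Furuta invariant of a fibrewise connected sum, and hence of Bauer's connected sum theorem. The monopole map is joined by a straight line to a map of spinors alone, in which the connection is a finite rank quadratic function of the spinor, supported away from the neck. The formula then follows from excision for the Dirac operator. Both homotopies have bounded zero sets. No weighted Sobolev spaces, decay estimates or neck stretching limits of monopoles are used.
\end{abstract}

\maketitle

\section{Introduction}

Bauer and Furuta \cite{BF} attach to a closed \spinc{} 4-manifold the equivariant stable cohomotopy class of its monopole map. Bauer \cite{B2} proved that this class is multiplicative under connected sums, where the integer Seiberg-Witten invariant typically vanishes.

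The invariant was extended to families by Szymik \cite{Szymik} and related to the families Seiberg-Witten invariant by Baraglia-Konno \cite{BK}. Families versions of Bauer's theorem appear in work of Kronheimer-Mrowka \cite{KM20} and Lin \cite{Lin} on Dehn twists. The general formula is due to Tomlin \cite{T1}, who applied it to families Seiberg-Witten invariants in \cite{T2}. The purpose of this paper is to give a simpler proof of it.

\begin{theorem}[Tomlin \cite{T1}]\label{T:Main}
Let $E_1, E_2$ be smooth families of closed, oriented 4-manifolds over a compact, connected manifold $B$, with \spinc{} structures $\sfrak_1, \sfrak_2$ on their vertical tangent bundles. Let $i_j : B \to E_j$ be sections with normal bundles $V_j$, and let $\varphi : V_1 \to V_2$ be an orientation reversing isomorphism with $\varphi(i_1^*\sfrak_1) \cong i_2^*\sfrak_2$. Then the fibrewise connected sum $E = E_1 \#_B E_2$, with the glued \spinc{} structure, satisfies
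\[
    [\mu_E] = [\mu_{E_1}] \wedge_\Jcal [\mu_{E_2}].
\]
\end{theorem}

Here $\Jcal = \Jcal_{E_1} \times_B \Jcal_{E_2}$ is the Jacobian torus bundle of $E$, and the equality holds in the $S^1$-equivariant stable cohomotopy of $\Jcal$, with the diagonal action on the right. There is no condition on $b_1$, $b^+$, the normal bundles or the dimension of $B$.

The proofs in \cite{B2, T1} cut off the quadratic terms of the monopole map on several long necks, and then rotate the spinors and forms on these necks into one another. The cut-off destroys the usual a priori bound. A substitute is obtained from elliptic estimates for $d^* + d^+$ that are uniform in the neck length, proved in weighted Sobolev spaces, together with exponential decay along the neck. Tomlin also tracks the growth of the bootstrapping constants with the length. Iida \cite{Iida} and Wu \cite{Wu} adapt Bauer's method to related invariants. For a single manifold there is a second route, through the gluing theorems for Seiberg-Witten Floer spectra \cite{Man, KLS}.

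Our proof starts from the following observation. Let $q(\psi)$ be the self-dual form quadratic in a spinor $\psi$. A 1-form $\beta$ added to the connection contributes the term $\int d\beta \wedge q(\psi)$ to the integrated Weitzenb\"ock formula, and the role of the curvature equation is to make this term large. For arbitrary 1-forms $u_1, \dots, u_n$, the choice
\[
    \beta = \sum_{i=1}^n \Big(\int du_i \wedge q(\psi)\Big)\, u_i
\]
makes the same term a sum of squares. A linear compactness lemma shows that finitely many $u_i$, all vanishing on the middle of the neck, suffice to retain the a priori bound. We can therefore deform the monopole map to a map that has only a spinor as its unknown and is linear on the middle of the neck. Rotating the necks now twists the Dirac operator by a flat connection, which does not affect the Weitzenb\"ock formula. The neck length is chosen once, in the linear lemma.

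The rotation of necks and the description of $\Jcal$ by forms vanishing on the neck are Bauer's \cite{B2}. The maximum principle and bootstrapping in Section~\ref{S:First} are the standard ones \cite{KM94, BF}. The finite rank replacement of the curvature equation is, as far as we know, new. Beyond standard elliptic theory, we quote only the construction of the invariant and its formal properties, which are stated in Sections~\ref{S:FDA} and~\ref{S:Monopole}.

\section{Finite dimensional approximation}\label{S:FDA}

Let $\Acal$ and $\Ccal$ be $S^1$-Hilbert bundles over a compact manifold $\Jcal$ with trivial action. A \emph{Fredholm map} is an equivariant bundle map $\Phi = l + c : \Acal \to \Ccal$, where $l$ is fibrewise linear Fredholm and $c$ is continuous and sends disk bundles to precompact sets.

Suppose that $\Phi^{-1}(0)$ lies in the interior of a disk bundle $\mathbb{D}$. Since $\Phi|_{\mathbb{D}}$ is proper, $|\Phi| \geq \eta$ on $\partial \mathbb{D}$ for some $\eta > 0$. Choose an invariant trivial subbundle $\Vcal \subset \Ccal$ of finite rank such that $\Vcal + \im l = \Ccal$ and $c(\mathbb{D})$ lies within $\eta/2$ of $\Vcal$. Projecting $\Phi$ to $\Vcal$ gives a map of pairs
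\[
    (\mathbb{D} \cap l^{-1}\Vcal,\ \partial \mathbb{D} \cap l^{-1}\Vcal) \to (\Vcal, \Vcal \setminus 0),
\]
which represents a class $[\Phi] \in \pi^0_{S^1}(\Jcal; \ind l)$. This construction goes back to Schwarz \cite{Schwarz}. For the following properties see \cite[\S 2]{BF}, the beginning of \cite[\S 3]{B2}, and \cite[\S\S 2--3]{BR}.

\begin{enumerate}
    \item[(F1)] The class is independent of $\mathbb{D}$ and $\Vcal$ and is natural under isomorphisms of Hilbert bundles. If preimages of bounded sets are bounded, it is the class defined by Bauer and Furuta.
    \item[(F2)] If $\Phi_\tau = l_\tau + c_\tau$ is a Fredholm map over $\Jcal \times [0,1]$ with bounded zero set, then $[\Phi_0] = [\Phi_1]$, with the index bundles identified along $l_\tau$.
    \item[(F3)] We have $[\Phi \times \Phi'] = [\Phi] \wedge_\Jcal [\Phi']$. Taking the product with a linear isomorphism does not change the class.
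\end{enumerate}

\section{The families Bauer-Furuta invariant}

Metrics, forms and connections on a family are vertical and vary smoothly over $B$. Integrals and norms are taken on one fibre, and $(\cdot,\cdot)$ and $\|\cdot\|$ denote the $L^2$ inner product and norm. We assume that $E_1$ and $E_2$ have connected fibres. This loses nothing, since components that miss the sections contribute the same factor to both sides of the formula.

\subsection{Families with cylindrical necks}\label{S:Necks}

Choose metrics on the $V_j$ that make $\varphi$ an isometry. Identify the disk bundle of radius $2$ in $V_j$ with a tubular neighbourhood of $i_j(B)$, and let $r$ be the radial coordinate. Give $E_j$ a metric $\bar g$ that is Euclidean on these disks. On this neighbourhood the determinant line bundle of $\sfrak_j$ is a pullback from $B$, so we can fix a connection on it whose curvature $2i\kappa$ vanishes for $r \leq 1$. Together with any metric, this determines a \spinc{} connection $A_0$.

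Let $\Ehat$ be the complement of the two sections in $E_1 \amalg E_2$. Give it a metric $g$ that is conformal to $\bar g$ and equals $r^{-2}\bar g$ for $r \leq 1$. In the coordinate $t = -\log r$, its ends are the round cylinders $[0,\infty) \times S(V_j)$. For $L \geq 0$ put
\[
    M_j(L) = E_j \setminus \{r < e^{-L}\}, \qquad M(L) = M_1(L) \amalg M_2(L), \qquad M = M(0).
\]

Let $N_j$ be the band $\{L \leq t \leq L+1\}$ in $E_j$, and let $Q_j$ be the remaining cap $\{r \leq e^{-L-1}\}$. On the fibres of $Q_j$, replace $g$ by a fixed rotationally symmetric metric of positive scalar curvature on the 4-ball that is a unit round cylinder near the boundary (a torpedo metric, as in \cite{GL}).

The map $(t,x) \mapsto (2L+1-t, \varphi x)$ is an orientation preserving isometry $N_1 \to N_2$. The hypothesis on the $\sfrak_j$, combined with Clifford multiplication by the radial vector, lifts it to the spinor bundles. Such a lift defines the glued \spinc{} structure, and our proof applies to any lift. The two connections $A_0$ on a fibre $S^3 \times [L,L+1]$ both have flat determinant, so they differ by $i\,dh$ for a unique real function $h$ of mean zero. Changing the lift by the gauge transformation $e^{\pm ih}$, we may assume that it preserves $A_0$. This does not change the isomorphism class of the glued structure.

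Writing $N$ for either band, we obtain four closed families with metrics, spinor bundles $W^\pm$ and connections $A_0$:
\begin{equation}\label{E:Four}
\begin{aligned}
    E_1 &= M_1(L) \cup N \cup Q_1, &\qquad\qquad E &= M_1(L) \cup N \cup M_2(L),\\
    E_2 &= Q_2 \cup N \cup M_2(L), & S &= Q_2 \cup N \cup Q_1.
\end{aligned}
\end{equation}
The fibres of $S$ are 4-spheres with positive scalar curvature and $\kappa = 0$. From now on $Z$ denotes any one of $E_1 \amalg E_2$, $E$ and $E \amalg S$. Each of these contains $M(L)$.

Let $I$ be the radial homotopy operator of the Poincar\'e lemma on the disks, and let $\chi$ be a cut-off function supported in $r < 2$ and equal to $1$ for $r \leq 1$. If $\alpha$ is a closed form of positive degree, then $\alpha - d(\chi I\alpha)$ is cohomologous to $\alpha$ and supported in $M$. Apply this to the $\bar g$-harmonic 1-forms and to the $\bar g$-harmonic self-dual 2-forms on $E_1 \amalg E_2$. We obtain vector bundles
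\[
    \Theta \to B \quad\text{and}\quad H \to B
\]
of closed 1-forms and closed 2-forms supported in $M$, independent of $L$. Extend these forms by zero to $Z$. By Mayer-Vietoris, on each fibre of $Z$ the space $\Theta$ represents $H^1$, and $H$ represents a maximal positive definite subspace of $H^2$.

For a self-dual form $\omega$, define $p\omega \in H^*$ by
\[
    (p\omega)(h) = \int h \wedge \omega .
\]
Let $\Hcal^+_Z \to B$ be the bundle of harmonic self-dual forms on $Z$. It has the same rank as $H$. An element of $\Hcal^+_Z$ killed by $p$ lies in the negative definite orthogonal complement of $H$ in $H^2$, and so vanishes. Hence
\begin{equation}\label{E:pIso}
    p : \Hcal^+_Z \to H^* \quad\text{is an isomorphism.}
\end{equation}

\subsection{The families monopole map}\label{S:Monopole}

For a positive spinor $\psi$, define the real self-dual form $q(\psi)$ by $\langle \omega, q(\psi)\rangle = \langle i\omega \cdot \psi, \psi\rangle$ for all real self-dual $\omega$. There are universal constants $c_0, c_1 > 0$ such that, for every \spinc{} connection $A$,
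\begin{equation}\label{E:q}
    |q(\psi)| = c_0|\psi|^2, \qquad |\nabla q(\psi)| \leq c_1 |\psi|\,|\nabla_A \psi|.
\end{equation}
For $\theta \in \Theta$ put $A_\theta = A_0 + i\theta$. If $A = A_\theta + i\beta$ and $s$ is the scalar curvature, the Weitzenb\"ock formula gives the pointwise identity
\begin{equation}\label{E:Weitz}
    \langle D_A^* D_A \psi, \psi\rangle = \langle \nabla_A^*\nabla_A \psi, \psi\rangle + \tfrac{s}{4}|\psi|^2 + \langle \kappa^+ + d^+\beta, q(\psi)\rangle.
\end{equation}
Outside $M$ we have $\kappa = 0$, and $s$ has a positive lower bound independent of $L$. So there are constants $0 < \delta \leq 1$ and $\Lambda > 0$, independent of $L$, such that on every $Z$
\begin{equation}\label{E:Potential}
    \tfrac{s}{4} - c_0|\kappa^+| \geq \delta - \Lambda \mathbf{1}_M .
\end{equation}

Fix $k \geq 4$. Let $\pr$ be the projection onto harmonic 1-forms; any such projection that is continuous on $C^0$ will do. For $\theta \in \Theta$, the monopole map
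\[
    L^2_k(W^+ \oplus \Lambda^1) \oplus H^0 \to L^2_{k-1}(W^- \oplus \Lambda^2_+ \oplus \Lambda^0) \oplus H^1
\]
on the corresponding fibre of $Z$ is
\begin{equation}\label{E:mu}
    \mu_Z(\psi, a, f) = \big(D_{A_\theta + ia}\psi,\ d^+a + \kappa^+ - q(\psi),\ d^*a + f,\ \pr(a)\big).
\end{equation}
Other normalisations of the quadratic term amount to rescaling $\psi$.

If $\lambda \in \Theta$ has periods in $2\pi\Z$, there is a unique circle valued function $\gamma_\lambda$ with $\gamma_\lambda^{-1}d\gamma_\lambda = i\lambda$ and $\gamma_\lambda = 1$ outside $M$. The lattice of such $\lambda$ acts by $(\theta, \psi) \mapsto (\theta + \lambda, \gamma_\lambda^{-1}\psi)$ and trivially on forms. The quotient of $\Theta$ is $\Jcal$ for all three choices of $Z$, and \eqref{E:mu} descends to a Fredholm map over $\Jcal$. Using $\Theta$ in place of the harmonic 1-forms changes this map only by a gauge transformation.

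\begin{definition}[\cite{BF, Szymik, BK}]
The families Bauer-Furuta invariant of $Z$ is the class
\[
    [\mu_Z] \in \pi^0_{S^1}(\Jcal; \ind D - \Hcal^+_Z).
\]
\end{definition}

The invariant is independent of the metric and reference connection, so we may compute it using \eqref{E:Four} for any $L$. Since $\mu_{E_1 \amalg E_2}$ is the product of the pullbacks of $\mu_{E_1}$ and $\mu_{E_2}$ to $\Jcal$, property (F3) gives
\begin{equation}\label{E:Product}
    [\mu_{E_1 \amalg E_2}] = [\mu_{E_1}] \wedge_\Jcal [\mu_{E_2}].
\end{equation}

\begin{remark}
As in \cite{B2, T1}, gauge transformations are normalised where the sum is formed: at $i_j$ on $E_j$, and on the neck of $E$. This does not require $E$ to have a section. Normalising at another section of $E$ would tensor the spinor spaces with a line bundle over $\Jcal$. All maps below commute with $S^1$, so the proof can be twisted by that line bundle throughout.
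\end{remark}

\section{Estimates away from the neck}

In this section we choose the neck length and finitely many 1-forms. We then prove the one inequality that controls both homotopies.

\subsection{Self-dual forms}

The first lemma is the familiar comparison of harmonic forms on a cylindrical end with those on its conformal compactification; compare \cite{Don}.

\begin{lemma}\label{L:Vanishing}
Let $\omega$ be a self-dual $L^1$ form on a fibre of $\Ehat$. If $d\omega = 0$ weakly and $p\omega = 0$, then $\omega = 0$.
\end{lemma}

\begin{proof}
Regard $\omega$ as a form on the corresponding closed fibre of $E_1 \amalg E_2$. It is self-dual for $\bar g$, by conformal invariance. Near the punctures
\[
    |\omega|_g \, d\mathrm{vol}_g = r^{-2}|\omega|_{\bar g}\, d\mathrm{vol}_{\bar g},
\]
so both $|\omega|_{\bar g}$ and $r^{-1}|\omega|_{\bar g}$ are integrable there. Let $\chi_\rho$ vanish for $r \leq \rho$ and equal $1$ for $r \geq 2\rho$, with $|d\chi_\rho|_{\bar g} \leq C/r$. For any smooth 1-form $u$ on the closed fibre, dominated convergence gives
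\[
    0 = \int d(\chi_\rho u) \wedge \omega \longrightarrow \int du \wedge \omega \qquad (\rho \to 0).
\]
Thus $\omega$ is weakly closed on the closed fibre. Being self-dual, it is smooth and $\bar g$-harmonic. It is therefore cohomologous to some $h \in H$, and $\int \omega \wedge \omega = \int h \wedge \omega = 0$. Hence $\omega = 0$.
\end{proof}

Given compactly supported 1-forms $u_1, \dots, u_n$ on $\Ehat$, write
\[
    U\omega = \Big(\int du_i \wedge \omega\Big)_{i=1}^n \in \R^n .
\]
The $u_i$ need not be linearly independent on any fibre. The next lemma is proved by the usual compactness argument for inequalities of Ehrling type.

\begin{lemma}\label{L:Finite}
For every $\varepsilon > 0$ there are constants $L$ and $C$, and smooth 1-forms $u_1, \dots, u_n$ supported in the interior of $M(L)$, such that
\[
    \|\omega\|_{L^1(M)} \leq \varepsilon \int_{M(L)} \big(|\omega| + |\nabla \omega|\big) + C\big(|p\omega| + |U\omega|\big)
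\]
for every smooth self-dual form $\omega$ on any fibre of $M(L)$.
\end{lemma}

\begin{proof}
Choose a sequence $u_1, u_2, \dots$ that is $C^1$-dense among the smooth, compactly supported vertical 1-forms on $\Ehat$. Choose $L_n \to \infty$ so that $u_1, \dots, u_n$ are supported in the interior of $M(L_n)$.

Suppose that for every $n$ the inequality fails for these $n$ forms, with $L = L_n$ and $C = n$. Then there are points $b_n \in B$ and self-dual forms $\omega_n$ on the fibre of $M(L_n)$ over $b_n$ with
\[
    \|\omega_n\|_{L^1(M)} = 1, \qquad \int_{M(L_n)} \big(|\omega_n| + |\nabla\omega_n|\big) \leq \frac{1}{\varepsilon}, \qquad |p\omega_n| \leq \frac1n, \qquad \Big|\int du_i \wedge \omega_n\Big| \leq \frac1n \quad (i \leq n).
\]
Pass to a subsequence with $b_n \to b$, and trivialise the pair $(\Ehat, M)$ near $b$. The metrics then converge smoothly on compact sets. By the Rellich-Kondrachov theorem and a diagonal argument, a further subsequence of $\omega_n$ converges in $L^1_{\mathrm{loc}}$ to a self-dual form $\omega$ on the fibre over $b$. It satisfies
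\[
    \|\omega\|_{L^1(M)} = 1, \qquad \|\omega\|_{L^1} \leq 1/\varepsilon, \qquad p\omega = 0, \qquad \int du_i \wedge \omega = 0 \quad\text{for all } i.
\]
Every compactly supported 1-form on this fibre extends to one on $\Ehat$, so density shows that $\omega$ is weakly closed. This contradicts Lemma~\ref{L:Vanishing}.
\end{proof}

\subsection{The energy inequality}

Apply Lemma~\ref{L:Finite} with
\[
    \varepsilon = \frac{c_0\,\delta}{2\Lambda(c_0 + c_1)},
\]
and \emph{fix the resulting $L$ and $u_1, \dots, u_n$ for the rest of the paper}. From now on $C$ denotes a constant that may depend on these choices and may change from line to line. It is independent of the point of $\Jcal$, the homotopy parameter and the solution being estimated.

\begin{proposition}\label{P:Energy}
Let $\beta$ be a smooth real 1-form and $\psi$ a positive spinor on a fibre of $Z$, with $D_{A_\theta + i\beta}\psi = 0$. Then, writing $q = q(\psi)$,
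\begin{equation}\label{E:Energy}
    \tfrac{\delta}{2}\|\psi\|^2 + (d^+\beta, q) \leq C\big(|pq| + |Uq|\big).
\end{equation}
\end{proposition}

\begin{proof}
Put $A = A_\theta + i\beta$. Integrating \eqref{E:Weitz} and using \eqref{E:Potential} gives
\begin{equation}\label{E:Integrated}
    \|\nabla_A\psi\|^2 + \delta\|\psi\|^2 + (d^+\beta, q) \leq \Lambda\int_M |\psi|^2 .
\end{equation}
By \eqref{E:q} we have $|q| + |\nabla q| \leq (c_0 + c_1)(|\psi|^2 + |\nabla_A\psi|^2)$. Lemma~\ref{L:Finite}, applied to $\omega = q$, therefore gives
\begin{equation}\label{E:Core}
    \Lambda\int_M |\psi|^2 \leq \frac{\delta}{2}\int_{M(L)}\big(|\psi|^2 + |\nabla_A\psi|^2\big) + C\big(|pq| + |Uq|\big).
\end{equation}
Combine the two inequalities and use $\delta \leq 1$.
\end{proof}

\section{The finite rank monopole map}

For a self-dual form $\omega$ on a fibre of $Z$, put
\[
    K\omega = \sum_{i=1}^n \Big(\int du_i \wedge \omega\Big)\, u_i .
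\]
This 1-form is supported in $M(L)$, depends only on $\omega|_{M(L)}$, and satisfies
\begin{equation}\label{E:Squares}
    (d^+K\omega, \omega) = |U\omega|^2 .
\end{equation}

\begin{definition}
The \emph{finite rank monopole map} of $Z$ is the map over $\Jcal$ given by
\begin{gather*}
    \nu_Z : L^2_k(W^+) \to L^2_{k-1}(W^-) \oplus H^*,\\
    \nu_Z(\psi) = \big(D_{A_\theta}\psi + iKq(\psi)\cdot\psi,\ -p\,q(\psi)\big).
\end{gather*}
\end{definition}

The formula descends to $\Jcal$ and is $S^1$-equivariant because $q(\psi)$ is gauge invariant. The nonlinear terms here and below are compact, since $L^2_k$ is an algebra that embeds compactly in $L^2_{k-1}$. All zeroes considered below are smooth, by elliptic regularity.

\subsection{The first homotopy}\label{S:First}

\begin{proposition}\label{P:First}
The zero set of $\nu_Z$ is bounded, and $[\mu_Z] = [\nu_Z]$ under the identification \eqref{E:pIso}.
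\end{proposition}

\begin{proof}
By \eqref{E:pIso} there is a unique projection $P$ from self-dual forms onto $\Hcal^+_Z$ with $pP = p$. Writing $q = q(\psi)$, define
\[
    \tilde\nu(\psi, a, f) = \big(D_{A_\theta}\psi + iKq\cdot\psi,\ d^+a - Pq,\ d^*a + f,\ \pr(a)\big).
\]
By Hodge theory, $(a,f) \mapsto (d^+a, d^*a + f, \pr(a))$ is an isomorphism onto the summand $(\Hcal_Z^+)^\perp \oplus L^2_{k-1}(\Lambda^0) \oplus H^1$ of the target. So $\tilde\nu$ is the product of $\nu_Z$ with a linear isomorphism. By (F2) and (F3), it suffices to bound the zeroes of the straight line homotopy
\[
    F_\tau = \tau\mu_Z + (1-\tau)\tilde\nu, \qquad \tau \in [0,1].
\]
A zero of $F_\tau$ has $f = 0$, $d^*a = 0$ and $\pr(a) = 0$, and satisfies
\begin{align}
    D_{A_\theta + i\beta}\psi &= 0, \qquad\text{where } \beta = \tau a + (1-\tau)Kq, \label{E:Dirac}\\
    d^+a &= \tau(q - \kappa^+) + (1-\tau)Pq. \label{E:Curv}
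\end{align}

\emph{Step 1: an $L^2$ bound on $\psi$.} We pair \eqref{E:Curv} with $d^+a$, then apply $p$ to it, then apply $U$ to it. Since $Pq$ is harmonic, it is orthogonal to $d^+a$ and killed by $U$. The three results are
\begin{align*}
    \tau(d^+a, q) &= \|d^+a\|^2 + \tau(d^+a, \kappa^+),\\
    pq &= p(d^+a + \tau\kappa^+),\\
    \tau\, Uq &= U(d^+a + \tau\kappa^+).
\end{align*}
Define $y \geq 0$ by $y^2 = \|d^+a\|^2 + (1-\tau)|Uq|^2$. The first identity and \eqref{E:Squares} give
\[
    (d^+\beta, q) = \tau(d^+a, q) + (1-\tau)|Uq|^2 \geq \tfrac12 y^2 - C.
\]
The other two, together with $(1-\tau)|Uq| \leq y$, give $|pq| + |Uq| \leq C(1+y)$. Proposition~\ref{P:Energy} now reads
\[
    \tfrac{\delta}{2}\|\psi\|^2 + \tfrac12 y^2 \leq C(1+y),
\]
so $\|\psi\| \leq C$. Thus $q$ is bounded in $L^1$, and $Kq$ and $Pq$ are bounded in every $C^m$ norm.

\emph{Step 2: a $C^0$ bound on $\beta$.} By \eqref{E:Curv} and Step 1, we have $\kappa^+ + d^+\beta = \tau^2 q + e$ with $|e| \leq C$. At a maximum of $|\psi|$, formula \eqref{E:Weitz} gives
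\[
    0 \leq \tfrac12\Delta|\psi|^2 \leq C|\psi|^2 - c_0^2\,\tau^2|\psi|^4 .
\]
Hence $\tau^2|\psi|^2 \leq C$ everywhere. Multiplying \eqref{E:Curv} by $\tau$ shows that $d^+(\tau a)$ is bounded in $C^0$. As $d^*a = 0$ and $\pr(a) = 0$, the elliptic estimate bounds $\tau a$ in $L^8_1 \subset C^0$. So $\beta$ is bounded in $C^0$.

\emph{Step 3: bootstrapping.} The equation $D_{A_\theta}\psi = -i\beta\cdot\psi$ now bounds $\psi$ successively in $L^2_1 \subset L^4$, in $L^4_1 \subset L^8$ and in $L^8_1$. Then \eqref{E:Curv} bounds $a$ in $L^8_1$. For $m \geq 1$ the space $L^8_m$ is an algebra, so \eqref{E:Dirac} and \eqref{E:Curv} turn an $L^8_m$ bound on $(\psi, a)$ into an $L^8_{m+1}$ bound. Hence $(\psi, a)$ is bounded in $L^2_k$. All constants are uniform because $\Jcal$ is compact.
\end{proof}

\subsection{The second homotopy}

The second homotopy is Bauer's rotation \cite{B2}, applied to spinors only.

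\begin{proposition}\label{P:Second}
We have $[\nu_{E_1 \amalg E_2}] = [\nu_{E \amalg S}]$.
\end{proposition}

\begin{proof}
By \eqref{E:Four}, both families contain two copies of $N$, attached on the left to $M_1(L)$ and $Q_2$ respectively. They differ only in that the pieces attached on the right are exchanged. Regard the restriction of a spinor to the two copies as a section of $W^\pm \otimes \C^2$ over $N$.

Choose a smooth path $R : [L, L+1] \to U(2)$ that equals the identity near $L$ and equals $\left(\begin{smallmatrix} 0 & 1\\ 1 & 0\end{smallmatrix}\right)$ near $L+1$. Multiplying by $R(t)$ over $N$, and doing nothing elsewhere, takes spinors on $E_1 \amalg E_2$ isomorphically to spinors on $E \amalg S$. Denote this map by $R$ as well. It commutes with $S^1$ and with the $\gamma_\lambda$, so it is an isomorphism of Hilbert bundles over $\Jcal$.

The nonlinear terms of $\nu_Z$ involve only $M(L)$, where $R$ is the identity. Therefore
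\[
    (R^{-1} \oplus \mathrm{id}_{H^*})\circ\nu_{E \amalg S}\circ R = \nu_{E_1 \amalg E_2} + (\Gamma, 0), \qquad \Gamma\psi = dt \cdot R^{-1}R'\,\psi,
\]
where $\Gamma$ is supported in the interior of the two copies of $N$ and is bounded on each $L^2_m$. By (F1) and (F2), it suffices to bound the zeroes of
\[
    G_\tau = \nu_{E_1 \amalg E_2} + (\tau\Gamma, 0), \qquad \tau \in [0,1].
\]

Let $G_\tau(\psi) = 0$, and put $q = q(\psi)$, $\beta = Kq$ and $A = A_\theta + i\beta$. Then $pq = 0$, and $\psi$ is killed by the Dirac operator of the connection
\[
    \nabla^\tau = \nabla_A + \tau R^{-1}dR .
\]
Over $N$ we have $A = A_0$, and $\nabla^\tau$ is the tensor product of $\nabla_{A_0}$ with the unitary connection $d + \tau R^{-1}dR$ on $\C^2$. The latter is pulled back from an interval, so it is flat. Thus \eqref{E:Weitz} holds for $\nabla^\tau$, when summed over the two copies of $N$. Near $\partial N$ and outside $N$ we have $\nabla^\tau = \nabla_A$, so integration by parts gives \eqref{E:Integrated} with $\nabla^\tau$ in place of $\nabla_A$. Inequality \eqref{E:Core} involves only $M(L)$ and is unchanged.

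Hence \eqref{E:Energy} holds for $\psi$. By \eqref{E:Squares} it reads
\[
    \tfrac{\delta}{2}\|\psi\|^2 + |Uq|^2 \leq C\,|Uq| .
\]
So $\|\psi\|$ and $|Uq|$ are bounded, and $\beta$ is bounded in $C^k$. The elliptic estimate, applied $k$ times to $D_{A_\theta}\psi = -i\beta\cdot\psi - \tau\Gamma\psi$, bounds $\psi$ in $L^2_k$.
\end{proof}

\section{The connected sum formula}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
The fibres of $S$ have positive scalar curvature and $\kappa = 0$. The Weitzenb\"ock formula, for spinors of both chiralities, shows that the Dirac operator $D_S$ is invertible on every fibre. The nonlinear terms of $\nu_{E \amalg S}$ do not involve $S$, so $\nu_{E \amalg S} = \nu_E \times D_S$. Applying in turn \eqref{E:Product}, Proposition~\ref{P:First}, Proposition~\ref{P:Second}, (F3) and Proposition~\ref{P:First} again, we obtain
\[
    [\mu_{E_1}] \wedge_\Jcal [\mu_{E_2}] = [\mu_{E_1 \amalg E_2}] = [\nu_{E_1 \amalg E_2}] = [\nu_{E \amalg S}] = [\nu_E] = [\mu_E]. \qedhere
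\]
\end{proof}

\begin{remark}
The proof identifies the twistings on the two sides in the standard way. The bundles $\Hcal^+_E$ and $\Hcal^+_{E_1} \oplus \Hcal^+_{E_2}$ are identified through the cup product pairing \eqref{E:pIso}. The index bundles $\ind D_E$ and $\ind D_{E_1} \oplus \ind D_{E_2}$ are identified by excision, along the path $D_{A_\theta} + \tau\Gamma$. Taking $B$ to be a point recovers Bauer's theorem \cite[Theorem 1.1]{B2}, and sums of more than two families follow by induction.
\end{remark}

\end{document}
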